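\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KM}{\mathbb{K}}
\newcommand{\DA}{\mathbb{DA}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sm}{\operatorname{Sm}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{The motivic localization spectral sequence from Zariski sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

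\begin{document}

\begin{abstract}
Dupont and Juteau lifted Petersen's spectral sequence of a stratified scheme to a functorial Postnikov system of \'etale motives. We give a short proof of their theorem, including the connecting morphisms and the functoriality for stratified morphisms. The system is obtained by tensoring the given motive with one filtered complex of ordinary Zariski sheaves. No derivators, homotopy limits or motives over diagrams of schemes are needed. The same complex gives the dual theorem with no assumption of constructibility or on the characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a space cut into finitely many strata, one of which, $X_0$, is open and dense. By inclusion-exclusion, the compactly supported Euler characteristic of $X_0$ is a linear combination of those of the closures of the strata, with coefficients given by a M\"obius function. Petersen \cite{petersen} promoted this formula to a spectral sequence, in which poset cohomology replaces the M\"obius function. For two strata it is the localization long exact sequence. It also contains, up to duality, Deligne's spectral sequence of a normal crossing divisor \cite{deligne} and Getzler's spectral sequence of a configuration space \cite{getzler}.

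Dupont and Juteau \cite{DJ} lifted it to the triangulated category $\DA_X$ of \'etale motives over a stratified scheme $X$, with coefficients in a commutative ring $\KM$. Write $\hat P$ for the poset of strata, and $j:X_0\hookrightarrow X$ and $i_S:\ol S\hookrightarrow X$ for the inclusions. Choose a strictly increasing function $\sigma:\hat P\to\mathbb Z$ that vanishes at $X_0$. Let $C^\bullet(S)$ be the reduced cochain complex of the open interval $(X_0,S)$, suitably shifted. Their result, stated in full in Theorems \ref{thm:main} and \ref{thm:functoriality} below, is the following.

\begin{mainthm*}[Dupont--Juteau]
Every $\F\in\DA_X$ gives rise to distinguished triangles
$$F^{k+1}\longrightarrow F^k\longrightarrow G^k\stackrel{+1}{\longrightarrow}\qquad(k\geq 0),$$
with $F^k=0$ for large $k$ and
$$F^0\simeq j_!j^!\F,\qquad G^k\simeq\bigoplus_{\sigma(S)=k}(i_S)_*(i_S)^*\F\otimes C^\bullet(S)\ .$$
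The connecting morphisms $G^k\to G^{k+1}[1]$ are given by explicit formulas, and the whole system is functorial for morphisms of motives and for stratified morphisms of schemes.
\end{mainthm*}

Petersen's argument filters a resolution in an abelian category of sheaves, and no such category is available for motives. The proof in \cite{DJ} therefore takes another route. It builds Postnikov systems in monoidal triangulated derivators, and then identifies their graded objects and connecting morphisms by computing homotopy limits. It reaches the geometric situation through motives over diagrams of schemes and a descent result of Ayoub and Zucker \cite{AZ}.

The point of this note is that $\F$ need not be resolved at all. Open subsets of $X$ are smooth $X$-schemes, so the definition of $\DA_X$ provides a monoidal triangulated functor $M_X$ from the derived category of Zariski sheaves on $X$ to $\DA_X$. The localization triangle shows that
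$$j_!j^!\F\simeq\F\otimes M_X(\KM_{X_0})\qquad\text{and}\qquad (i_S)_*(i_S)^*\F\simeq\F\otimes M_X(\KM_{\ol S})\ .$$
It is thus enough to resolve the single sheaf $\KM_{X_0}$ and to apply $\F\otimes M_X(-)$. The connecting morphisms are read off from a differential, and functoriality comes from actual morphisms of complexes. Besides the construction of $\DA_X$, the localization triangle is the only motivic input.

The ingredients are not new. The filtered resolution is Petersen's \cite[\S 3]{petersen}, who also pushes a filtered complex through a triangulated functor in his treatment of mixed Hodge modules. The closest motivic precursor that we know is due to Chatzistamatiou \cite[\S 1]{chatz}. He uses the same complex of chains, in sheaves with transfers, to resolve the motive of an arrangement complement in a smooth variety over a field, and he notes its functoriality. The functor $M_X$ is the Zariski version of the familiar functor from the small \'etale site to motives \cite{ayoubetale, CD}. Restricting supports by tensoring with $\KM_Z$ is classical for sheaves \cite[Chapter II]{KS}. What we add is the observation that these facts together give the whole theorem of \cite{DJ}. Other categorified forms of inclusion-exclusion rest on cohomological descent \cite{DH} or on stable $\infty$-categories \cite[\S 1.10]{AMR}; we use neither.

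Replacing the tensor product by the internal Hom gives the dual theorem, for $j_*j^*\F$ (Theorem \ref{thm:dual}). In \cite[Theorem 3.9]{DJ} this is proved for constructible $\F$ over a base of finite type over a field of characteristic zero. The general case, which we obtain, is predicted in \cite[Remark 3.10]{DJ}.

\subsection*{Perspectives}

Any filtered morphism between our complexes of sheaves induces a morphism of motivic Postnikov systems, so further functoriality questions can be studied on ordinary sheaves. The argument is $\KM$-linear. It does not address the stable homotopy category $\mathbb{SH}$, which \cite[Remark 3.1]{DJ} mentions outside the main theorem.

\subsection*{Outline}

In \S\ref{sec:poset} we construct the Postnikov system for Zariski sheaves. In \S\ref{sec:motives} we let these sheaves act on motives. The theorems follow in \S\ref{sec:main}.

\section{Poset cohomology}\label{sec:poset}

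This section is elementary, and its content is essentially in \cite{petersen}. The commutative ring $\KM$ is fixed throughout, and our signs agree with those of \cite{DJ}.

\subsection{Definition and connecting maps}

Let $P$ be a finite poset, and let $\hat P$ be obtained from it by adding a least element $\hat 0$. Let $N^n(P)$ be the free $\KM$-module on the chains $c=[x_1<\cdots<x_n]$ of $P$, for $n\geq 0$. The \emph{top} of $c$ is $x_n$, or $\hat 0$ if $n=0$. Set
\begin{equation}\label{eq:d}
dc=\sum_{i=1}^{n+1}(-1)^{i-1}\sum_{x_{i-1}<y<x_i}[x_1<\cdots<x_{i-1}<y<x_i<\cdots<x_n]\ ,
\end{equation}
where $x_0=\hat 0$ and the condition $y<x_{n+1}$ is void. Up to a shift, $N^\bullet(P)$ is the augmented simplicial cochain complex of the order complex of $P$. In particular $d^2=0$.

For $x\in\hat P$ let $C^\bullet(x)$ be spanned by the chains with top $x$. On such chains we have
$$d=d_x+\sum_{y>x}b_x^y\ ,$$
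where $d_x$ collects the terms with $i\leq n$, which preserve the top, and
$$b_x^y[x_1<\cdots<x_n]=(-1)^n[x_1<\cdots<x_n<y]\ .$$
Sorting the terms of $d^2=0$ by their top gives $d_x^2=0$, and $d_yb_x^y+b_x^yd_x=0$ when $y$ covers $x$. So $(C^\bullet(x),d_x)$ is a complex, and $b_x^y:C^\bullet(x)\to C^\bullet(y)[1]$ is a morphism of complexes when $y$ covers $x$. Note that $C^\bullet(\hat 0)$ is $\KM$ in degree $0$. An isomorphism of posets $\alpha:\hat P\to\hat P'$ induces isomorphisms $C^\bullet(\alpha):C^\bullet(\alpha(x))\to C^\bullet(x)$, sending $\alpha(c)$ to $c$.

\begin{lem}\label{lem:cone}
If $P$ has a greatest element $m$, then $N^\bullet(P)$ is acyclic.
\end{lem}

\begin{proof}
The subcomplex $C^\bullet(m)$ has quotient $N^\bullet(P\setminus\{m\})$. The boundary map of this short exact sequence is induced by $[x_1<\cdots<x_n]\mapsto(-1)^n[x_1<\cdots<x_n<m]$, which is an isomorphism of complexes $N^\bullet(P\setminus\{m\})\to C^\bullet(m)[1]$.
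\end{proof}

\subsection{Stratified schemes and Postnikov systems}\label{subsec:conventions}

As in \cite{DJ}, all schemes are separated over a fixed noetherian base. A \emph{stratified scheme} is a scheme $X$ with a finite partition into nonempty locally closed strata, such that each closure $\ol S$ is a union of strata and one stratum $X_0$ is open and dense. The strata form a poset $\hat P=\{X_0\}\cup P$ with least element $X_0$, where $S\leq T$ means $T\subset\ol S$. We fix a strictly increasing map $\sigma:\hat P\to\mathbb Z$ with $\sigma(X_0)=0$. If $S<T$ and $\sigma(T)=\sigma(S)+1$, then $T$ covers $S$.

A \emph{stratified morphism} $(\alpha,f):X\to X'$ consists of a morphism of schemes $f$ and an isomorphism $\alpha:\hat P\to\hat P'$ such that $f(\ol S)\subset\ol{\alpha(S)}$ for all $S\in\hat P$. We then use the function $\sigma'=\sigma\circ\alpha^{-1}$ on $\hat P'$.

A \emph{Postnikov system} in a triangulated category is a sequence of distinguished triangles $F^{k+1}\to F^k\to G^k\to F^{k+1}[1]$, for $k\geq 0$, with $F^k=0$ for large $k$. Its \emph{connecting morphisms} are the composites $G^k\to F^{k+1}[1]\to G^{k+1}[1]$. A morphism of Postnikov systems is a family of morphisms on the $F^k$ and the $G^k$ that forms a morphism of triangles for each $k$.

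For a degreewise split exact sequence of complexes $0\to A'\to A\to A''\to 0$, we take the boundary $A''\to A'[1]$ to be the corresponding component of the differential of $A$. With the opposite sign convention, the identifications of $G^k$ below should be multiplied by $(-1)^k$.

\subsection{Petersen's resolution}

Let $D(X)$ be the derived category of sheaves of $\KM$-modules on the Zariski topological space of $X$. For $W\subset X$ open or closed, $\KM_W$ is the constant sheaf on $W$ extended by zero. Given $f:X\to X'$ and closed subsets with $f(Z)\subset Z'$, there is a \emph{restriction}
$$r:f^{-1}\KM_{Z'}=\KM_{f^{-1}(Z')}\longrightarrow\KM_Z\ ,$$
which is the identity on stalks at points of $Z$. A composite of restrictions is a restriction. For $f=\id$ and strata $S\leq T$ we get $r_S^T:\KM_{\ol S}\to\KM_{\ol T}$.

\begin{prop}\label{prop:sheaves}
Let $X$ be a stratified scheme.
\begin{enumerate}[1)]
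\item There is a Postnikov system $\Lambda_X$ in $D(X)$ with
$$F^0\simeq\KM_{X_0},\qquad G^k=\bigoplus_{\sigma(S)=k}\KM_{\ol S}\otimes C^\bullet(S)\ .$$
The $(S,T)$-component of its connecting morphism is $r_S^T\otimes b_S^T$ if $S<T$, and zero otherwise.
\item A stratified morphism $(\alpha,f):X\to X'$ induces a morphism $\varphi(\alpha,f):f^{-1}\Lambda_{X'}\to\Lambda_X$. On graded objects it is the direct sum of the morphisms
$$r\otimes C^\bullet(\alpha):f^{-1}\KM_{\ol{\alpha(S)}}\otimes C^\bullet(\alpha(S))\longrightarrow\KM_{\ol S}\otimes C^\bullet(S)\ .$$
We have $\varphi(\id,\id)=\id$ and $\varphi(\beta\alpha,gf)=\varphi(\alpha,f)\circ f^{-1}\varphi(\beta,g)$.
\end{enumerate}
\end{prop}

\begin{proof}
1) Consider the graded sheaf
$$L_X=\bigoplus_{S\in\hat P}\KM_{\ol S}\otimes C^\bullet(S)\ ,\qquad\text{with}\quad d=\id\otimes d_S+\sum_{T>S}r_S^T\otimes b_S^T\quad\text{on the summand of $S$.}$$
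A point of a stratum $T$ lies in $\ol S$ exactly when $S\leq T$. The stalk of $(L_X,d)$ at such a point is therefore $N^\bullet(P_{\leq T})$, where $P_{\leq T}=\{S\in P\ ,\ S\leq T\}$. In particular $L_X$ is a complex. This stalk is $\KM$ in degree $0$ if $T=X_0$, and is acyclic otherwise by Lemma \ref{lem:cone}. Hence the inclusion $\KM_{X_0}\subset\KM_X=L_X^0$ defines a quasi-isomorphism $\KM_{X_0}\to L_X$.

The summands with $\sigma(S)\geq k$ form a subcomplex $F^k$, and $F^0=L_X$. Each term $r_S^T\otimes b_S^T$ strictly raises $\sigma$, so $F^k/F^{k+1}$ is the announced complex $G^k$. The degreewise split sequences $0\to F^{k+1}\to F^k\to G^k\to 0$ give the triangles. The connecting morphism is the part of $d$ that raises $\sigma$ by exactly one, as claimed.

2) Define $f^{-1}L_{X'}\to L_X$ as the direct sum of the maps $r\otimes C^\bullet(\alpha)$. It commutes with $d$, because $\alpha$ preserves the formula \eqref{eq:d} and restrictions compose. It preserves the filtrations, so it induces morphisms of the short exact sequences above, hence of the triangles. The last two identities already hold for these morphisms of complexes.
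\end{proof}

\section{Zariski sheaves and motives}\label{sec:motives}

\subsection{Categories of motives}\label{subsec:DA}

Let $\Op(X)$ be the site of Zariski open subsets of $X$, and $\Sm/X$ the site of smooth $X$-schemes with the \'etale topology.\footnote{If $X$ is not noetherian, we allow objects of $\Sm/X$ that are not quasi-compact, so that it contains all open subschemes. This does not change the category of sheaves.} For either site $\mathcal C$, let $\Ch(\mathcal C)$ be the category of complexes of presheaves of $\KM$-modules, with its projective local model structure \cite[\S 4.4]{ayoubII}. The weak equivalences are the morphisms that become quasi-isomorphisms after sheafification. The cofibrations are generated by the shifts of the inclusions $\KM(Y)\to\operatorname{Cone}(\id_{\KM(Y)})$, where $\KM(Y)$ is the free presheaf on $Y\in\mathcal C$. This is a symmetric monoidal model category, whose homotopy category is the derived category of sheaves on $\mathcal C$.

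For $f:X\to X'$, left Kan extension along base change is a monoidal left Quillen functor. We write it $f^{-1}$ for the first site, where it induces the usual inverse image $D(X')\to D(X)$, and $f^*$ for the second.

We use two standard facts about $\DA_X$. See \cite[\S 4.5]{ayoubII} and \cite[\S 1.4.4]{ayoubI}, or the survey \cite{ayoubguide}.

\begin{enumerate}[(A)]
\item \emph{Construction.} The category $\DA_X$ is the homotopy category of the symmetric monoidal model category obtained from $\Ch(\Sm/X)$ by $\mathbb A^1$-localization and passage to symmetric spectra for the Tate object. The infinite suspension functor $\Sigma^\infty$ is a monoidal left Quillen functor. It commutes with the monoidal left Quillen functors $f^*$, compatibly with composition. Deriving $f^*$ gives the adjunction $(f^*,f_*)$ on motives. A complex of $\KM$-modules is viewed as a motive by applying $\Sigma^\infty$ to the constant presheaf.
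\item \emph{Localization} (after Morel and Voevodsky \cite{MV}). Let $i:Z\hookrightarrow X$ be a closed immersion with open complement $j:U\hookrightarrow X$. Then $j^!=j^*$ has a left adjoint $j_!$, we have $j^*i_*=0$, and for every $\F\in\DA_X$ the counit and unit fit into a distinguished triangle
$$j_!j^*\F\longrightarrow\F\longrightarrow i_*i^*\F\stackrel{+1}{\longrightarrow}\ .$$
\end{enumerate}

\subsection{The motive of a Zariski sheaf}

\begin{prop}\label{prop:M}
There are monoidal triangulated functors $M_X:D(X)\to\DA_X$, and isomorphisms of monoidal triangulated functors $f^*M_{X'}\simeq M_Xf^{-1}$ that are compatible with identities and composition of morphisms $f:X\to X'$. On constant complexes, $M_X$ is the functor described at the end of \textup{(A)}.
\end{prop}

\begin{proof}
Let $u_X:\Ch(\Op(X))\to\Ch(\Sm/X)$ be the left Kan extension along the inclusion $\Op(X)\subset\Sm/X$. It is a left adjoint and sends $\KM(U)$ to $\KM(U)$, so it preserves cofibrations. A smooth morphism $\pi:Y\to X$ is open, so $\pi(Y)$ is the smallest open subset through which $\pi$ factors. Therefore
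$$(u_XA)(Y)=A(\pi(Y))\ .$$
This shows that $u_X$ is exact and monoidal, and preserves constant presheaves. If all sections of a presheaf $A$ vanish locally, the same is true of $u_XA$, since an open cover of $\pi(Y)$ pulls back to a cover of $Y$. Applied to the cohomology presheaves of a cone, this shows that $u_X$ preserves weak equivalences. So $u_X$ is a monoidal left Quillen functor, and we let $M_X$ be the derived functor of $\Sigma^\infty u_X$.

Both $f^*u_{X'}$ and $u_Xf^{-1}$ are the left Kan extension along $U\mapsto U\times_{X'}X=f^{-1}(U)$, so they are canonically isomorphic. The isomorphism is monoidal and compatible with identities and composition. Indeed, it suffices to check this on representable presheaves, and there is at most one $X$-morphism between two open subschemes of $X$. By (A) we get the same statement for $\Sigma^\infty u_X$. It passes to the derived functors, because these and the derived tensor products are computed on cofibrant objects, which all our functors preserve. Everything commutes with shifts and cones of complexes, and is therefore triangulated.
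\end{proof}

For $\F\in\DA_X$ and $A\in D(X)$ we abbreviate $\F\otimes M_X(A)$ to $\F\otimes A$. This is a triangulated functor of $A$, and has its usual meaning when $A$ is a constant complex. Let $C$ be a bounded complex of free $\KM$-modules, so that $A\otimes C$ is a derived tensor product. Proposition \ref{prop:M} gives natural isomorphisms
\begin{gather}
\F\otimes\KM_X\simeq\F,\qquad \F\otimes(A\otimes C)\simeq(\F\otimes A)\otimes C\ ,\label{eq:assoc}\\
f^*(\F'\otimes A')\simeq f^*\F'\otimes f^{-1}A'\ .\label{eq:pullback}
\end{gather}
They are compatible with each other and with shifts, and \eqref{eq:pullback} is compatible with identities and composition.

\subsection{Extension by zero}

\begin{lem}\label{lem:supports}
In the situation of \textup{(B)} there are isomorphisms, natural in $\F$,
$$\F\otimes\KM_U\simeq j_!j^*\F\qquad\text{and}\qquad\F\otimes\KM_Z\simeq i_*i^*\F\ .$$
They turn the morphisms induced by $\KM_U\to\KM_X\to\KM_Z$ into the counit and the unit.
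\end{lem}

\begin{proof}
Consider the natural morphisms
$$\F\otimes\KM_U\longleftarrow j_!j^*(\F\otimes\KM_U)\longrightarrow j_!j^*\F\ ,\qquad
\F\otimes\KM_Z\longrightarrow i_*i^*(\F\otimes\KM_Z)\longleftarrow i_*i^*\F\ .$$
By \eqref{eq:pullback} we have $i^*(\F\otimes\KM_U)=0$ and $j^*(\F\otimes\KM_Z)=0$, so in each diagram the first arrow is invertible by (B). The second arrow is invertible by \eqref{eq:pullback}, since $j^{-1}\KM_U\to j^{-1}\KM_X$ and $i^{-1}\KM_X\to i^{-1}\KM_Z$ are isomorphisms. The last assertion is the naturality of the counit and the unit.
\end{proof}

Now let $f:X\to X'$ be a morphism that restricts to a morphism $h:Z\to Z'$ of closed subschemes, with inclusions $i$ and $i'$. For $\F'\in\DA_{X'}$, the unit of $(h^*,h_*)$ gives
\begin{equation}\label{eq:eta}
\eta:i'_*i'^*\F'\longrightarrow i'_*h_*h^*i'^*\F'\simeq f_*i_*i^*f^*\F'\ .
\end{equation}

\begin{lem}\label{lem:restriction}
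Under the isomorphisms of Lemma \ref{lem:supports}, the morphism $\eta$ is adjoint to
$$f^*(\F'\otimes\KM_{Z'})\simeq f^*\F'\otimes f^{-1}\KM_{Z'}\xrightarrow{\ \id\otimes r\ }f^*\F'\otimes\KM_Z\ .$$
\end{lem}

\begin{proof}
We are comparing two morphisms from $i'_*i'^*\F'$ to an object of the form $i'_*\E$. If $j'$ is the open complement of $i'$, then $\Hom(j'_!j'^*\F'[1],i'_*\E)=0$ because $j'^*i'_*=0$. By the localization triangle, it suffices to compare the two morphisms after composing with the unit $\F'\to i'_*i'^*\F'$. Both then become the composite of units $\F'\to f_*f^*\F'\to f_*i_*i^*f^*\F'$. For $\eta$ this holds because $i'h=fi$. For the other morphism it follows from Lemma \ref{lem:supports}, since $\KM_X\to f^{-1}\KM_{Z'}\to\KM_Z$ is the restriction.
\end{proof}

\section{The main theorem}\label{sec:main}

\subsection{The Postnikov system}

Let $X$ be a stratified scheme and $j:X_0\hookrightarrow X$ its open stratum. We take $\ol{X_0}=X$ and give the other closures $i_S:\ol S\hookrightarrow X$ their reduced structure. By Lemma \ref{lem:supports}, the functor $(i_S)_*(i_S)^*$ does not depend on this choice. For $S\leq T$, the case $f=\id$ of \eqref{eq:eta} is the restriction morphism
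$$\rho_S^T:(i_S)_*(i_S)^*\F\longrightarrow(i_T)_*(i_T)^*\F\ .$$

\begin{thm}[{\cite[Theorem 3.3]{DJ}}]\label{thm:main}
Let $\F\in\DA_X$.
\begin{enumerate}[1)]
\item There is a Postnikov system $\Pi(X;\F)$ in $\DA_X$ with
$$F^0\simeq j_!j^!\F,\qquad G^k\simeq\bigoplus_{\sigma(S)=k}(i_S)_*(i_S)^*\F\otimes C^\bullet(S)\ .$$
\item For $\sigma(S)=k$ and $\sigma(T)=k+1$, the $(S,T)$-component of $G^k\to G^{k+1}[1]$ is $\rho_S^T\otimes b_S^T$ if $S<T$, and zero otherwise.
\item The system and the isomorphisms in \textup{1)} are functorial in $\F$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply the triangulated functor $\F\otimes-$ to the system of Proposition \ref{prop:sheaves}, that is, set
$$\Pi(X;\F)=\F\otimes\Lambda_X\ .$$
Then 1) follows from \eqref{eq:assoc} and Lemma \ref{lem:supports}. Lemma \ref{lem:restriction} with $f=\id$ identifies $\id_\F\otimes r_S^T$ with $\rho_S^T$, which gives 2). A morphism $v$ of motives acts by $v\otimes\id_{\Lambda_X}$, and all the identifications are natural in $\F$, which gives 3).
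\end{proof}

\begin{rem}
The localization spectral sequences are obtained from Theorem \ref{thm:main} by applying a direct image, a realization and a cohomological functor, exactly as in \cite[\S 3.3]{DJ}.
\end{rem}

\subsection{The dual version}

For this subsection, recall that $\DA_X$ has an internal Hom, which is triangulated in each variable. Recall also that for a closed immersion $i$ the functor $i_*=i_!$ has a right adjoint $i^!$. For $S\leq T$, the counit of this adjunction for $\ol T\hookrightarrow\ol S$ gives
$$\gamma_S^T:(i_T)_!(i_T)^!\F\longrightarrow(i_S)_!(i_S)^!\F\ .$$
Let $C_\bullet(S)$ be the complex dual to $C^\bullet(S)$, and write $b_S^T:C_\bullet(T)\to C_\bullet(S)[1]$ also for the transpose of $b_S^T$.

\begin{thm}\label{thm:dual}
For every $\F\in\DA_X$ there are distinguished triangles $G_k\to F_k\to F_{k+1}\to G_k[1]$ for $k\geq 0$, functorial in $\F$, with $F_k=0$ for large $k$ and
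$$F_0\simeq j_*j^*\F,\qquad G_k\simeq\bigoplus_{\sigma(S)=k}(i_S)_!(i_S)^!\F\otimes C_\bullet(S)\ .$$
The $(T,S)$-component of the connecting morphism $G_{k+1}\to G_k[1]$ is $\gamma_S^T\otimes b_S^T$ if $S<T$, and zero otherwise.
\end{thm}

\begin{proof}
Apply the contravariant functor $\underline{\Hom}(M_X(-),\F)$ to $\Lambda_X$. The result is functorial in $\F$. Since $\underline{\Hom}(M_X(A),-)$ is right adjoint to $-\otimes A$, passing to right adjoints in Lemma \ref{lem:supports} gives
$$\underline{\Hom}(M_X(\KM_{X_0}),\F)\simeq j_*j^*\F\ ,\qquad\underline{\Hom}(M_X(\KM_{\ol S}),\F)\simeq(i_S)_!(i_S)^!\F\ .$$
For a closed immersion $i$, the same passage turns the unit $\id\to i_*i^*$ into the counit $i_!i^!\to\id$, so it turns $\rho_S^T$ into $\gamma_S^T$. Finally, $C^\bullet(S)$ is a bounded complex of finite free modules, so $-\otimes C^\bullet(S)$ has right adjoint $-\otimes C_\bullet(S)$. This gives the graded objects and the connecting morphisms. Depending on conventions, transposition may multiply the latter by an overall sign, which is removed by rescaling the identifications of the $G_k$ by signs.
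\end{proof}

\subsection{Functoriality}

Let $(\alpha,f):X\to X'$ be a stratified morphism and let $\F'\in\DA_{X'}$. For a stratum $S$ with $S'=\alpha(S)$, formula \eqref{eq:eta} defines
$$\eta_S^{S'}:(i_{S'})_*(i_{S'})^*\F'\longrightarrow f_*(i_S)_*(i_S)^*f^*\F'\ .$$
For $\E\in\DA_X$ we identify $f_*\E\otimes C^\bullet(S)$ with $f_*(\E\otimes C^\bullet(S))$ by the projection morphism, which is adjoint to the counit $f^*f_*\E\to\E$ tensored with $C^\bullet(S)$. It is invertible for every bounded complex of finite free modules, by induction on the length.

\begin{thm}[{\cite[Theorem 3.16]{DJ}}]\label{thm:functoriality}
\phantom{}
\begin{enumerate}[1)]
\item There are morphisms of Postnikov systems
$$\Pi(\alpha,f;\F'):\Pi(X';\F')\longrightarrow f_*\Pi(X;f^*\F')\ .$$
We have $\Pi(\id,\id;\F')=\id$. For a second stratified morphism $(\beta,g):X'\to X''$ and $\F''\in\DA_{X''}$ we have
$$\Pi(\beta\alpha,gf;\F'')=g_*\Pi(\alpha,f;g^*\F'')\circ\Pi(\beta,g;\F'')\ .$$
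\item On graded objects, the $(S',S)$-component of $\Pi(\alpha,f;\F')$ is $\eta_S^{S'}\otimes C^\bullet(\alpha)$ if $S'=\alpha(S)$, and zero otherwise.
\item The morphism $\Pi(\alpha,f;\F')$ is natural in $\F'$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:pullback} and Proposition \ref{prop:sheaves} 2) we have a morphism of Postnikov systems
\begin{equation}\label{eq:adjoint}
f^*(\F'\otimes\Lambda_{X'})\simeq f^*\F'\otimes f^{-1}\Lambda_{X'}\xrightarrow{\ \id\otimes\varphi(\alpha,f)\ }f^*\F'\otimes\Lambda_X\ .
\end{equation}
Let $\Pi(\alpha,f;\F')$ be its adjoint. This is again a morphism of Postnikov systems, because the unit $\id\to f_*f^*$ is a morphism of triangulated functors. It is natural in $\F'$, which proves 3), and it is the identity for $(\id,\id)$.

Since \eqref{eq:pullback} is natural and compatible with composition, the two sides of the composition formula are adjoint to the morphisms
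$$f^*g^*\F''\otimes f^{-1}g^{-1}\Lambda_{X''}\longrightarrow f^*g^*\F''\otimes\Lambda_X$$
induced by $\varphi(\beta\alpha,gf)$ and by $\varphi(\alpha,f)\circ f^{-1}\varphi(\beta,g)$ respectively. These agree by Proposition \ref{prop:sheaves} 2), which proves 1).

On graded objects, \eqref{eq:adjoint} is the direct sum of the morphisms $\id\otimes r\otimes C^\bullet(\alpha)$. By Lemma \ref{lem:restriction} and the definition of the projection morphism, their adjoints are the morphisms $\eta_S^{\alpha(S)}\otimes C^\bullet(\alpha)$. This proves 2).
\end{proof}

\begin{rem}
On $F^0$ we recover the morphism $j'_!j'^!\F'\to f_*j_!j^!f^*\F'$ of \cite[\S 3.5.2]{DJ}. Indeed, $F^0\to G^0$ is the counit, so both morphisms lift the unit $\F'\to f_*f^*\F'$. Let $i$ and $i'$ be the reduced closed complements of $j$ and $j'$. Two such lifts differ by a morphism that factors through $f_*i_*i^*f^*\F'[-1]$. This object is of the form $i'_*\E$, so the difference vanishes by (B).
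\end{rem}

\end{document}
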